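\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Area}{Area}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[The index of a surface Houghton group]{The index of a surface Houghton group in an asymptotically conformal modular group}
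\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hyperbolic surface of bounded geometry with $n\ge2$ ends, and suppose that its asymptotically conformal modular group contains a surface Houghton group with pieces of genus $g$. Aramayona, Domat and Leininger proved that the index is finite if the pieces have bounded diameter, and asked whether bounded geometry, or a bounded pants decomposition, is enough. We show that linear area growth is enough, as is bounded displacement of the shifts, and that the index is then at most $(4g)^n$. This bound is attained. We also answer their question in the negative: the index can be infinite for a surface that has a bounded pants decomposition and area growth arbitrarily close to linear.
\end{abstract}
\maketitle

\section{Introduction}

A mapping class of an infinite-type surface can be tame at infinity in a combinatorial or in an analytic sense. Let $S$ be an orientable surface with $n$ ends, $2\le n<\infty$, all accumulated by genus. A \emph{rigid structure} $\cR$ presents a neighborhood of each end as a chain of copies of one \emph{piece}, a surface of genus $g\ge1$ with two boundary components. The classes that match up these chains outside a compact set form the \emph{surface Houghton group} $\cH=\cH(S,\cR)$ of \cite{ABKL,ADL24}. On the analytic side, a hyperbolic structure $X$ on $S$ determines the group $\Mod_0(X)$ of classes with a quasiconformal representative whose dilatation tends to $1$ at infinity. We keep this notation throughout.

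Aramayona, Domat and Leininger proved that if $\cH<\Mod_0(X)$ and the pieces have uniformly bounded diameter in $X$, then $\cH$ has finite index \cite[Theorem A]{ADL26}. They asked for a sharp form of this theorem, and specifically whether it suffices that $X$ have bounded geometry, or a bounded pants decomposition \cite[Question 1.2]{ADL26}. In this paper we weaken their hypothesis in two ways, find the optimal bound on the index, and show by example that neither weakening can be pushed further. (Their theorem also allows $n=1$. In that case $\cH$ consists of the compactly supported classes, and we do not consider it.)

\medskip
\noindent{\bf Finite index.}
Call an end $e$ of $X$ \emph{narrow} if it has a neighborhood basis of subsurfaces whose boundaries have uniformly bounded total length. By the coarea formula, all ends are narrow if $\liminf_{r\to\infty}\Area B(o,r)/r<\infty$ for a basepoint $o$. Let $F_e\in\cH$ shift the pieces near $e$ by one step towards $e$. We say that $e$ has \emph{bounded displacement} if $d(x,F_e(x))$ is bounded near $e$ for a quasiconformal representative of $F_e$.

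\begin{mainthm}\label{thm:finite}
Suppose that $X$ has bounded geometry and $\cH<\Mod_0(X)$. If each end is narrow or has bounded displacement, then
\[ [\Mod_0(X):\cH]\le (4g)^n. \]
For every $S$ and $\cR$ there is such an $X$ for which equality holds.
\end{mainthm}

If the pieces are bounded, then $X$ has bounded geometry and narrow ends \cite[Lemmas 4.2 and 4.5]{ADL26}. So Theorem~\ref{thm:finite} contains the earlier theorem for $n\ge2$, and it replaces a bound depending on the geometry by one depending only on $g$ and $n$. It also covers the surfaces with unbounded pieces of \cite[Proposition 7.4]{ADL26}. These are assembled from a convergent sequence of building blocks, each of which the shift moves to an adjacent one, so they have bounded geometry and bounded displacement. The first part of \cite[Question 7.5]{ADL26} therefore has a positive answer.

\medskip
\noindent{\bf Infinite index.}
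Our main construction shows that any unbounded relaxation of linear growth and of bounded displacement destroys the conclusion.

\begin{mainthm}\label{thm:infinite}
For every $S$ and $\cR$, and every function $\omega$ with $\omega(r)\to\infty$ as $r\to\infty$, there is a hyperbolic structure $X$ on $S$ such that:
\begin{enumerate}
\item $X$ has a bounded pants decomposition, and hence bounded geometry;
\item $\cH<\Mod_0(X)$ and $[\Mod_0(X):\cH]=\infty$;
\item $\Area B(o,r)\le r\,\omega(r)$ for all large $r$, and $d(x,F_e(x))\le\omega(d(o,x))$ near each end $e$.
\end{enumerate}
\end{mainthm}

Thus neither of the two conditions proposed in \cite[Question 1.2]{ADL26} is sufficient.

\medskip
\noindent{\bf A criterion.}
Under bounded geometry alone, we can say exactly what is missing.

\begin{mainthm}\label{thm:criterion}
Suppose that $X$ has bounded geometry and $\cH<\Mod_0(X)$. The following are equivalent:
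\begin{enumerate}
\item $\cH$ has finite index in $\Mod_0(X)$;
\item $\cH$ has index at most $(4g)^n$ in $\Mod_0(X)$;
\item $\cH\cap f\cH f^{-1}$ has finite index in $\cH$ for every $f\in\Mod_0(X)$.
\end{enumerate}
\end{mainthm}

\medskip
\noindent{\bf Finiteness properties and $L^p$ modular groups.}
The group $\cH$ has type $F_{n-1}$ but not $FP_n$ \cite{ABKL,ADL24}. For $p\ge2$ and $X$ of bounded geometry, the group $\Mod^p(X)$ of classes with a $p$-integrable Beltrami coefficient lies in $\Mod_0(X)$ \cite[Corollary 6.7]{ADL26}. Theorem~\ref{thm:finite} therefore gives the following.

\begin{maincor}
Under the hypotheses of Theorem~\ref{thm:finite}, $\Mod_0(X)$ has type $F_{n-1}$ but not $FP_n$. If moreover $\cH<\Mod^p(X)$ for some $p\ge2$, then the same is true of $\Mod^p(X)$, and $[\Mod^p(X):\cH]\le(4g)^n$.
\end{maincor}

\noindent{\bf Further questions.}
The criterion in Theorem~\ref{thm:criterion} is algebraic, and we do not have a purely metric one. Also, our examples give no control of $L^p$ norms, so the following remains open.

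\begin{question}
If $X$ has bounded geometry and $\cH<\Mod^p(X)$, must $\cH$ have finite index in $\Mod^p(X)$?
\end{question}

\subsection{Outline}
Section~\ref{sec:background} reduces the problem to one end at a time, and Section~\ref{sec:finite} proves Theorems~\ref{thm:finite} and~\ref{thm:criterion}. The remainder is devoted to Theorem~\ref{thm:infinite}. Section~\ref{sec:twists} contains two lemmas on mapping class groups, which let us factor a shift into moves of bounded size. In Section~\ref{sec:spread} we show that, for an action of a free group, dilatation concentrated on a sparse set can be removed by a quasiconformal change of structure. In Section~\ref{sec:examples} we build an action of a free group with no flux, and turn one generator into a shift by inserting the moves at sparse locations.

\section{Background}\label{sec:background}

Homeomorphisms preserve orientation. Mapping classes of compact surfaces fix the boundary pointwise, and $T_d$ is the Dehn twist about a curve $d$. We use freely the Birman exact sequence, the Alexander method and the change of coordinates principle; see \cite{FaM}.

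\subsection{Hyperbolic structures}
A complete hyperbolic surface $X$ has \emph{bounded geometry} if its injectivity radius lies everywhere in some interval $[\epsilon_0,B]\subset(0,\infty)$. It then has no funnels or half-planes, so the pieces can be realized with geodesic boundary \cite{BS}. A pants decomposition is \emph{bounded} if the lengths of its curves are bounded above and away from $0$.

A $K$-quasiconformal homeomorphism changes the lengths of closed geodesics by a factor of at most $K$ \cite[Lemma 3.1]{Wol}. It is a quasi-isometry, and it is isotopic to a bilipschitz map \cite{DE}. On a surface of bounded geometry, isotopic quasiconformal maps are a bounded distance apart. An \emph{asymptotic isometry} is a bilipschitz homeomorphism whose local bilipschitz constant tends to $1$ at infinity.

\begin{theorem}[{\cite[Theorem 3]{EMS}}]\label{thm:EMS}
Every element of $\Mod_0(X)$ has a representative that is an asymptotic isometry.
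\end{theorem}

\subsection{Germs at an end}
In a rigid structure, every piece is marked by a homeomorphism to a fixed model piece, and consecutive pieces are always glued by the same map of boundary circles. A class lies in $\cH$ if some representative carries all but finitely many pieces to pieces, respecting the markings.

Suppose that $\cH<\Mod_0(X)$, and let $\PMod_0(X)$ be the subgroup fixing every end. The \emph{germ group} $\cG_e$ of an end $e$ is the quotient of $\PMod_0(X)$ by the classes that have a representative equal to the identity near $e$. We write $F=F_e$ also for the germ of the shift. The \emph{flux} of \cite{APV} is a homomorphism $\Phi\colon\cG_e\to\Z$ with $\Phi(F)=g$. If $V$ is a small neighborhood of $e$ with compact boundary and $f(V)\subset V$, then $\overline{V\setminus f(V)}$ has Euler characteristic $-2\Phi(f)$. By the classification of surfaces, a germ of flux zero extends to a homeomorphism of $S$ that is the identity near the other ends.

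The group $\cH$ induces every permutation of the ends, and an element of $\PMod_0(X)$ lies in $\cH$ exactly when its germ at each end $e$ is a power of $F_e$. Hence
\begin{equation}\label{eq:ends}
\max_e\,[\cG_e:\gen{F_e}]\ \le\ [\Mod_0(X):\cH]\ \le\ \prod_e\,[\cG_e:\gen{F_e}].
\end{equation}

\section{Bounded geometry and finite index}\label{sec:finite}

In this section $X$ has bounded geometry, $\cH<\Mod_0(X)$, and $e$ is a fixed end. In metric statements, germs are represented by asymptotic isometries.

\subsection{Counting germs}
The first lemma rests on the fact that being the identity propagates towards an end. This principle appears in \cite[Lemma 4.8]{ADL26} for bounded pieces, and closely related arguments for bounded geometry are due to Fujikawa and Matsuzaki \cite{FuM}.

\begin{lemma}\label{lem:count}
For every $D>0$ there is a number $M(D)$ with the following property. If $f_1,\dots,f_k$ have distinct germs at $e$, and there are points $x_m\to e$ with $d(f_i(x_m),f_1(x_m))\le D$ for all $i$ and $m$, then $k\le M(D)$.
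\end{lemma}

\begin{proof}
Fix $o\in\hyp$. Let $\mathcal C$ be the set of torsion-free Fuchsian groups whose quotient has injectivity radius in $[\epsilon_0,B]$ everywhere. It is compact in the Chabauty topology and contains no elementary group. So each $\Gamma\in\mathcal C$ has two noncommuting elements that move $o$ a uniformly bounded distance. An element of the normalizer of $\Gamma$ is determined by how it conjugates these two. By uniform discreteness there are $M(D)$ and $\eta>0$, independent of $\Gamma$, such that:
\begin{enumerate}
\item[(a)] at most $M(D)$ elements of the normalizer move $o$ by at most $2D$;
\item[(b)] no nontrivial element of the normalizer moves all points of $B(o,1)$ by at most $\eta$.
\end{enumerate}

Write $X=\hyp/\Gamma_m$ with $o$ lying over $x_m$. For large $m$, each $f_1^{-1}f_i$ has a lift moving $o$ by at most $2D$. Along a subsequence, $\Gamma_m$ converges to some $\Gamma\in\mathcal C$ and the lifts converge to isometries normalizing $\Gamma$. If $k>M(D)$, two of the limits agree. Then some $h=f_j^{-1}f_i$ with $i\ne j$ has lifts converging to the identity.

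For $x\in X$, let $\delta(x)$ be the minimum, over all lifts of $h$, of the largest displacement on the unit ball about a fixed lift of $x$. This function is continuous, and $\delta(x_m)\to0$ along the subsequence. Let $0<\eta'\le\eta$. By (b) and the same limiting argument, $\delta$ omits the value $\eta'$ on some connected neighborhood of $e$, so $\delta<\eta'$ there. Thus $d(x,h(x))\to0$ as $x\to e$, and $h$ fixes the homotopy class of every curve near $e$. By the Alexander method its germ is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{lem:centralizer}
The germs that commute with a nontrivial power of $F$ form a subgroup of $\cG_e$ in which $\gen F$ has finite index.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ commute with $F^p$, where $p\ge1$, and lie in distinct cosets $\gen Ff_i$. Choose an essential pair of pants $P$ so far out that $f_iF^{pm}(P)$ is isotopic to $F^{pm}f_i(P)$ for all $i$ and all $m\ge0$. All the $f_i(P)$ lie in a union of some number $q$ of consecutive pieces. Fix $J\ge1$. Up to isotopy, each of the $rJ$ distinct germs $w=F^jf_i$, $0\le j<J$, carries $P_m=F^{pm}(P)$ into one union $W_m$ of $q+J$ consecutive pieces. Realize $P_m$ and $W_m$ with geodesic boundary, so that $\Area W_m=4\pi g(q+J)$.

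Let $x_m$ be the center of an ideal triangle in $P_m$. Then $x_m\to e$, so suitably normalized lifts of $w$ converge to an isometry, together with their boundary values. Hence the distance from $w(x_m)$ to the center of some ideal triangle in $W_m$ tends to $0$. An ideal triangle has inradius $\frac12\log3>\frac12$. For large $m$, the embedded discs of radius $r_0=\min\{\epsilon_0,\frac12\}$ about the points $w(x_m)$ therefore lie in $W_m$. By Lemma~\ref{lem:count}, for large $m$ no point lies in more than $M(1)$ of these discs. So
\[ rJ\cdot\pi r_0^2\le M(1)\cdot4\pi g(q+J). \]
Letting $J\to\infty$ gives $r\le4gM(1)/r_0^2$.
\end{proof}

\subsection{Narrow ends}
A short multicurve cutting off $e$ might have components that are far apart. The main point of the next proof is that the shift prevents this.

\begin{lemma}\label{lem:narrow}
If $e$ is narrow, then $[\cG_e:\gen F]<\infty$.
\end{lemma}

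\begin{proof}
Let $U$ be a chain of pieces forming a neighborhood of $e$ on which $F$ is rigid, and let $c=[\partial U]\in H_1(U)$. The group $H_1(U)/\Z c$ is a sum of copies of $\Z^{2g}$, one for each piece, and $F$ shifts them. Consequently, if $x,y\in H_1(U)/\Z c$ are not both zero, then $x=F^jy$ for at most one $j\ge0$.

A \emph{neck} is a geodesic multicurve $A$ in the interior of $U$ that separates $\partial U$ from $e$ and is minimal with this property. Its complement has two components, each adjacent to every curve of $A$. Orient $A$ as the boundary of the component $V$ containing $e$. For any two curves of $A$ there is a loop that crosses each of them once and misses the others. So no nonempty proper submulticurve of $A$ has its class in $\Z c$.

Straightening an essential curve of bounded length moves it a bounded distance. Since $e$ is narrow, there are therefore necks $A$ of length at most some $\ell$ arbitrarily far out. By bounded geometry, $A$ has at most $k$ curves and meets at most $M_0$ closed geodesics of length at most $2\ell$, where $k$ and $M_0$ do not depend on $A$. Put $J=kM_0+2\cdot4^k+1$. Take $A$ so far out that the neck $A_j$ isotopic to $F^j(A)$ has length at most $2\ell$ for $1\le j\le J$.

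No curve in $U$ is $F$-periodic, so $A_j$ meets $A$ for at most $kM_0$ values of $j$. At most $2\cdot4^k$ values of $j$ admit a relation
\[ [A']=\pm F^j[A'']\pmod{\Z c} \]
with submulticurves $A',A''\subset A$ of which at least one is nonempty and proper. Choose $j\le J$ of neither kind. The boundary of each component of $U\setminus(A\cup A_j)$ gives a relation of the displayed form. So each component is adjacent to all or none of $A$, and to all or none of $A_j$. It follows that there are exactly three components, and that the middle one has compact closure $R$ with $\partial R=A\cup A_j$. The flux of $F^j$ gives $\chi(R)=-2gj$. Thus $R$ is connected and has bounded area and bounded boundary length. By bounded geometry its diameter is at most a constant $D$ independent of $A$.

Now let $\Phi(f)=0$, and take $R$ far out. If $f(R)$ missed $R$, then $V$ and $f(V)$ would be nested, with $R$ or $f(R)$ in their difference, and the flux would not vanish. So $f(R)$ meets $R$, and $d(x,f(x))\le3D$ for $x\in R$. Lemma~\ref{lem:count} gives $|\ker\Phi|\le M(3D)$. Since $\Phi(F)\ne0$, the lemma follows.
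\end{proof}

\subsection{The optimal bound}

\begin{lemma}\label{lem:hurwitz}
If $[\cG_e:\gen F]$ is finite, then it is at most $4g$.
\end{lemma}

\begin{proof}
Some subgroup $\gen{F^p}$ with $p\ge1$ is normal in $\cG_e$, and it is central because conjugation preserves flux. Extend a neighborhood of $e$ to a bi-infinite chain of pieces $L$, on which $F$ acts as the shift. For $f\in\cG_e$, the embeddings $F^{-pm}fF^{pm}$, $m\ge0$, are defined on an exhaustion of $L$ and agree up to isotopy. They determine the unique mapping class of $L$ that commutes with $F^p$ and has germ $f$. This embeds $\cG_e$ in $\operatorname{Out}(\pi_1L)$.

The preimage of $\cG_e$ in $\operatorname{Aut}(\pi_1L)$ contains $\pi_1(L/F^p)$ as a normal subgroup with trivial centralizer. So the finite group $\cG_e/\gen{F^p}$ embeds in $\operatorname{Out}(\pi_1(L/F^p))$. It preserves orientation, since it preserves the intersection form of $L$, and it fixes the cohomology class of the cover $L\to L/F^p$. By Nielsen realization \cite{Ker} it acts isometrically for some hyperbolic metric on $L/F^p$, of area $4\pi gp$. The quotient orbifold is orientable and has nonzero first Betti number. It therefore has positive genus, and area at least $\pi$. Hence $p\,[\cG_e:\gen F]\le4gp$.
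\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:hurwitz} and \eqref{eq:ends} show that (1) implies (2), which clearly implies (3). Assume (3) and let $f\in\cG_e$. Then $fF^pf^{-1}=F^q$ for some nonzero $p$ and $q$, and comparing fluxes gives $p=q$. Now (1) follows from Lemma~\ref{lem:centralizer} and \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:hurwitz} and \eqref{eq:ends}, the bound holds once each $[\cG_e:\gen F]$ is finite. For a narrow end this is Lemma~\ref{lem:narrow}. Suppose instead that $F$ has displacement at most $D$ near $e$. Then every conjugate of $F$ in $\cG_e$ has displacement at most $2D$ near $e$. By Lemma~\ref{lem:count} there are finitely many conjugates. So the centralizer of $F$ has finite index, and Lemma~\ref{lem:centralizer} applies.

For equality, take a hyperbolic torus with one cone point of order $2$. It has area $\pi$, and its orbifold fundamental group $\gen{x,y\mid[x,y]^2}$ maps onto
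\[ \gen{x,y\mid y^{4g}=1,\ xyx^{-1}=y^{1+2g}}\cong\Z/4g\rtimes\Z. \]
The kernel is torsion-free because $[x,y]\mapsto y^{2g}\ne1$. Let $L$ be the corresponding cover. Then $L/\gen x$ is a closed surface of area $4\pi g$, hence of genus $g+1$. Cutting it along a simple geodesic dual to the cover shows that $L$ is a chain of isometric pieces of genus $g$, shifted by $x$. Give each end of $S$ the metric of one half of $L$. Then the ends are narrow and $\cH<\Mod_0(X)$. The $4g$ powers of $y$ are distinct germs of flux zero, and they can be prescribed independently at the $n$ ends. This gives $(4g)^n$ distinct cosets of $\cH$.
\end{proof}

\section{Products of Dehn twists}\label{sec:twists}

\subsection{Local generation}
Let $W$ be a compact connected surface, cut by disjoint curves into connected \emph{tiles} $P_v$, with dual graph $\Gamma$. Let $\mathcal V$ be a family of connected induced subgraphs whose union is $\Gamma$, and put $W_V=\bigcup_{v\in V}P_v$ for $V\in\mathcal V$. Let $A<\Map(W)$ be generated by the classes supported in the subsurfaces $W_V$. Let $N<\pi_1W$ be the normal closure of the groups $\pi_1W_V$. Whether a loop lies in $N$ depends only on its image in $\Gamma$.

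\begin{lemma}\label{lem:local}
Suppose that all tiles have genus at least $3$. If a simple closed curve $d$ lies in $N$ and misses some tile, then $T_d\in A$.
\end{lemma}

\begin{proof}
\emph{Step 1.} This step needs only that the tiles have positive genus. Choose points $p_v\in P_v$. Let $A_v<\Map(W,p_v)$ be generated by the homeomorphisms that fix $p_v$ and are supported in some $W_V$. We claim that $A_v$ contains the push of $p_v$ along every loop in $N$.

Let $v'\ne v$ be adjacent to $v$. Let $\psi$ be the finger move taking $p_v$ to $p_{v'}$ along an arc $\alpha\subset P_v\cup P_{v'}$ that crosses from one tile to the other once. We check that $\psi f\psi^{-1}\in A_{v'}$ when $f$ fixes $p_v$ and is supported in $W_V$. If $v'\in V$, this holds because $\psi(W_V)\subset W_V$. If $v,v'\notin V$, then $f$ commutes with $\psi$.

Suppose that $v\in V$ and $v'\notin V$, and let $W_V^-$ be $W_V$ minus a thin neighborhood of $\alpha$ containing the support of $\psi$. The group $\Map(W_V,p_v)$ is generated by the point-pushes and by $\Map(W_V^-)$, which commutes with $\psi$. The group $\pi_1(W_V,p_v)$ is generated by nonseparating simple loops meeting $\alpha$ only at $p_v$. Up to inversion these loops form a single $\Map(W_V^-)$-orbit, and one of them lies in $P_v$. The push along that one is supported in some $W_{V'}$ with $v,v'\in V'$, a case already treated.

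By symmetry $\psi A_v\psi^{-1}=A_{v'}$. Let $\Pi_v<\pi_1(W,p_v)$ consist of the loops whose pushes lie in $A_v$. It contains $\pi_1(W_V,p_v)$ whenever $v\in V$. The groups $\Pi_v$ correspond to one another under change of basepoint along the arcs $\alpha$ and along loops in tiles, and therefore along all paths. So they are normal and contain $N$, as claimed.

\emph{Step 2.} Let $P$ be a tile missing $d$. Let $Z$ be a regular neighborhood of $P$, $d$ and an arc joining them, so that $\pi_1Z<N$. Choose curves $\mu,u\subset P$ meeting once. Cut $W$ along $\mu$, and cap one of the two new boundary circles by a disc with a marked point. Step 1 applies to the resulting surface, whose dual graph is still $\Gamma$. Each generator of its group $A_v$ is induced by an element of $A$ fixing $\mu$.

A curve $u'\subset Z$ meeting $\mu$ once becomes an arc from the boundary to the marked point. Any two such arcs differ by pushing the point along a loop in the modified $Z$. Since also $T_\mu\in A$, some element of $A$ takes $u$ to $u'$. Hence $T_{u'}\in A$.

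Let $c$ be a nonseparating curve of $Z\setminus\mu$, and choose $u'\subset Z$ meeting each of $c$ and $\mu$ once. Then $u''=T_c(u')$ meets $\mu$ once, and the braid relation gives $T_c=T_{u'}T_{u''}T_{u'}^{-1}\in A$. As $Z\setminus\mu$ has genus at least $2$, these twists generate its mapping class group \cite[Corollary 4.16]{FaM}, which contains $T_d$.
\end{proof}

\subsection{Decompositions adapted to a cohomology class}
We will use the following theorem of Putman \cite[Theorem 1.9]{Put}; see also \cite[Theorem 2]{HM}.

\begin{theorem}\label{thm:putman}
On a closed surface of genus at least $3$, any two homologous nonseparating simple closed curves are joined by a sequence of simple closed curves in the same homology class, with consecutive curves disjoint.
\end{theorem}

Let $W$ be compact and connected with two boundary components, and let $\xi\colon\pi_1W\to\Z$ be a surjection that vanishes on the boundary. A \emph{$\xi$-decomposition} presents $W$ as a chain of two-holed tori, running from one boundary component to the other, with $\xi$ surjective on each torus. Such decompositions exist, because $\Map(W)$ acts transitively on the surjections that vanish on the boundary. Let $\cK(W)$ be the group generated by the twists about curves in $\ker\xi$.

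\begin{lemma}\label{lem:transitive}
If $W$ has genus at least $3$, then $\cK(W)$ acts transitively on the isotopy classes of $\xi$-decompositions.
\end{lemma}

\begin{proof}
The stabilizer $\mathcal S$ of $\xi$ in $\Map(W)$ acts transitively, as one sees torus by torus, and $\cK=\cK(W)$ is normal in $\mathcal S$. Let $\mathcal D<\mathcal S$ be the stabilizer of a $\xi$-decomposition $Y_1,\dots,Y_k$. We must show that $\cK\mathcal D=\mathcal S$.

Cap the boundary component of $W$ that lies in $Y_1$. The kernel of the induced map of mapping class groups is generated by the boundary twist and the pushes of the disc. The push along a simple loop in $\ker\xi$ lies in $\cK$, and such loops normally generate $\ker\xi$. The push along a loop in $Y_1$ with $\xi=1$ lies in $\mathcal D$. So the kernel lies in $\cK\mathcal D$. The same argument applies to the other boundary component, using $Y_k$. It therefore suffices to work in the closed surface $\overline W$.

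Choose disjoint curves $\delta,\delta'\subset Y_2$ with $\xi=1$ that together separate the two boundary circles of $Y_2$. The bounding pair map $z=T_\delta T_{\delta'}^{-1}$ lies in $\mathcal D$. The curves $\delta$ and $\delta'$ cut $\overline W$ into two subsurfaces, one of which has genus one. On each of them $\xi$ is dual to an embedded arc from $\delta$ to $\delta'$, because dragging $\delta'$ around a loop changes the class of such an arc by the class of the loop. Joining the arcs, with suitable twisting about $\delta$, gives a simple closed curve $\mu$ dual to $\xi$ that meets each of $\delta$ and $\delta'$ once.

View the genus one subsurface as an annulus with a handle disjoint from $\mu$. Then $z$ pushes the handle once around the annulus. So $z(\mu)$ and $z^{-1}(\mu)$ each cobound a genus one subsurface with $\mu$, on opposite sides of $\mu$. The stabilizer of the oriented curve $\mu$ is generated by twists disjoint from $\mu$, and so lies in $\cK$. It acts transitively on the curves that cobound a genus one subsurface with $\mu$ on a given side. In Theorem~\ref{thm:putman} we may insert curves so that consecutive ones cobound genus one subsurfaces. Hence $\gen{\cK,z}$ acts transitively on the curves dual to $\xi$. It contains the stabilizer of one of them, so it is the whole stabilizer of $\xi$.
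\end{proof}

\section{Spreading out dilatation}\label{sec:spread}

The twisting examples of \cite[Section 7.1]{ADL26} distribute a deformation slowly along the orbit of a single map. For a free group one can do the same over a ball in the Cayley tree.

Let a finitely generated free group act by quasiconformal homeomorphisms on a Riemann surface $Z$, fixing an end $e$. Write $|w|$ for word length in the free generators. A Borel set $D\subset Z$ is \emph{sparse} if, for every $w\ne1$, the set $D\cap wD$ misses a neighborhood of $e$.

\begin{lemma}\label{lem:spread}
Let $D$ be a finite union of sparse sets. Suppose that the dilatation of each generator at $x$ tends to $1$ as $x\to e$ outside $D$. Then there is a complex structure on $Z$, quasiconformally equivalent to the given one by the identity, in which the dilatation of each generator tends to $1$ at $e$.
\end{lemma}

\begin{proof}
We discard an invariant null set, so that all elements are differentiable with invertible derivative. The conformal structures on a tangent plane form a hyperbolic plane, and derivatives induce isometries between these planes. Let $\fc(x)$ be the given structure at $x$. For a generator $s$, the \emph{edge} from $x$ to $sx$ has \emph{defect} $d(s_*\fc(x),\fc(sx))$, the logarithm of the dilatation.

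Write $D=D_1\cup\dots\cup D_q$ with each $D_i$ sparse. All defects are at most some $K$, and the defects of edges with no endpoint in $D$ tend to $0$ at $e$. We will change $\fc$ measurably, by a bounded amount, so that the same holds with $D_2\cup\dots\cup D_q$ in place of $D$. Induction and the measurable Riemann mapping theorem then finish the proof.

Choose a nested neighborhood basis $U_1\supset U_2\supset\cdots$ of $e$ such that, for $x\in U_k$:
\begin{enumerate}
\item[(i)] for each $i$, at most one $w$ with $|w|\le2k$ has $wx\in D_i$;
\item[(ii)] edges among the points $wx$, $|w|\le k$, with no endpoint in $D$ have defect at most $1/k$.
\end{enumerate}
For $x\in D_1\cap U_1$, let $R(x)$ be the largest $k$ with $x\in U_k$. By (i), distinct pairs $(x,w)$ with $x\in D_1\cap U_1$ and $|w|\le R(x)$ give distinct points $wx$. By (i) and (ii), for such a pair
\[ d\bigl(\fc(wx),w_*\fc(x)\bigr)\le C:=2qK+1. \]
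Move $\fc(wx)$ along the geodesic towards $w_*\fc(x)$, by the fraction $1-|w|/R(x)$ of its length. Leave $\fc$ unchanged elsewhere.

Only the edges joining $wx$ to $w'x$, with $w,w'$ adjacent in the Cayley tree and $|w'|=|w|+1\le R(x)$, are affected. When we transport along such an edge, the two geodesics involved have the same terminal point. By convexity of the hyperbolic metric, the defect increases by at most $C/R(x)$. If $w=1$, the new defect is at most $C/R(x)$. Finally, for each $k$, the affected edges with $R(x)\le k$ miss a neighborhood of $e$. So the new structure has the required property.
\end{proof}

\section{Examples of infinite index}\label{sec:examples}

We will construct a surface $\hat S$ with an action of a free group $\gen{t,b}$ and a homeomorphism $\tau$ commuting with it. The quotient $Z=\hat S/\gen\tau$ carries the geometry we want, but there $t$ has no flux. On the other quotient $L=\hat S/\gen t$ we build a shift out of moves of bounded size. Inserting these moves into $t$, far from one another, turns $t$ into a shift of $Z$, and Lemma~\ref{lem:spread} removes the resulting dilatation.

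In this section, a quantity called \emph{bounded} without qualification is bounded by a universal constant. Graphs may have loops and multiple edges.

\subsection{A tower of groups}
Let $G$ be free on $a$ and $b$, and define $\theta\colon G\to\Z$ by $\theta(a)=1$ and $\theta(b)=0$. We define quotients $Q_i$ of $G$, through which $\theta$ factors with finite kernel and in which $a^{2^i}$ is central. The construction is a variant of the iterated mod $2$ homology covers of \cite{AGS}.

Start with $Q_1=\Z$. Given $Q_i$, let $E$ be the finite group $Q_i/\gen{a^{2^i}}$, with quotient map $q\mapsto\bar q$. Let $Q_i$ act on the standard basis of $\mathbb F_2^E$ by $\delta_{\bar x}q=\delta_{\overline{xq}}$, and give $Q_i\times\mathbb F_2^E$ the group law $(p,u)(q,v)=(pq,uq+v)$. Let $Q_{i+1}$ be the subgroup generated by $a=(a,0)$ and $b=(b,\delta_{\bar1})$. Then $a^{2^i}$ is central in $Q_{i+1}$, and
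\begin{equation}\label{eq:action}
a(q,v)=(aq,v),\qquad b(q,v)=(bq,v+\delta_{\bar q}).
\end{equation}
By induction,
\begin{equation}\label{eq:girth}
\text{no nontrivial element of $G$ of length less than $i$ is trivial in $Q_i$.}
\end{equation}
Indeed, a reduced word of length $i$ that is trivial in $Q_i$ traces an embedded cycle in the left Cayley graph, containing an edge from some $q$ to $bq$. Since $\theta$ varies by less than $2^i$ on the cycle, no other such edge of it has the same $\bar q$. By \eqref{eq:action} the word is nontrivial in $Q_{i+1}$.

For $I\subset E$, we call $H_I=\{(1,u)\in Q_{i+1}:u|_I=0\}$ a \emph{coordinate subgroup}. The family of coordinate subgroups is closed under conjugation and intersection. It includes $H_E=1$ and the kernel $H_\emptyset$ of $Q_{i+1}\to Q_i$.

Let $C_i$ be the graph with vertex set $Q_i$ and edges from $q$ to $qa$ and to $qb$. The group $G$ acts on it on the left.

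\begin{lemma}\label{lem:complex}
For $i'\in\{i,i+1\}$ there is a simply connected $2$-complex $K_{i,i'}$ with a cocompact action of $Q_{i+1}$, without inversions, such that:
\begin{enumerate}
\item the faces are triangles and squares, and the valence is bounded;
\item the stabilizers of vertices and edges are coordinate subgroups;
\item it contains disjoint invariant copies of $C_i$ and $C_{i'}$, the \emph{bottom} and the \emph{top}, and stabilizers of top vertices act trivially;
\item $\theta$ extends from these to a $2$-Lipschitz function on all vertices, with $\theta(wx)=\theta(w)+\theta(x)$;
\item the identity vertices of the bottom and the top are joined by an edge path on which $\theta=0$ and which meets each orbit of vertices at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K_{i,i}$, take a finite presentation of $Q_i$ on $a,b$, and the square complex $C_i\times[0,l]$ with $l$ large. Assign to the relators disjoint intervals of heights in $(0,l)$. For a relator of length $k$, form a loop of length $3k$ in its interval: read the relator, climbing one unit after each letter, and then descend vertically. Along every $Q_i$-translate of this loop attach an equilateral triangle of side $k$, divided into unit triangles. The result is simply connected, and $Q_i$ acts freely on it. The loop visits each height at most three times, so the valence is bounded. Distances along the boundary of a triangle are at most twice the distances in its $1$-skeleton, so $\theta$ extends as required. The path in (5) is $\{1\}\times[0,l]$.

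For $K_{i,i+1}$ we enlarge $K_{i,i}$ along its top. Choose a chain $\emptyset=I_0\subset\dots\subset I_r=E$, adding one element at a time. For $q\in Q_i$, let $\mathsf T_q$ be the rooted tree whose vertices at depth $m$ are the cosets $xH_{I_m}$ lying over $q$, with edges given by inclusion. Each vertex has at most two children, and the leaves are the preimages of $q$ in $Q_{i+1}$. Identify the root $*$ with the top vertex $q$.

For each top edge from $q$ to $qs$, where $s\in\{a,b\}$, attach the cube complex $\mathsf T_q\times\mathsf T_{qs}\times[0,1]$. Here we identify $\mathsf T_q\times*\times0$ with $\mathsf T_q$, and $*\times\mathsf T_{qs}\times1$ with $\mathsf T_{qs}$, and $*\times*\times[0,1]$ with the edge. This does not change the homotopy type. For each leaf $x$ of $\mathsf T_q$, add an edge from $x$ to the leaf $xs$ of $\mathsf T_{qs}$. Add also a disc between this edge and the path
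\[ (x,*,0)\to(x,xs,0)\to(x,xs,1)\to(*,xs,1), \]
and triangulate the disc by a zigzag of diagonals. Within one cube complex these paths are disjoint, so the valence stays bounded. The new edges between leaves form the top $C_{i+1}$.

Pass to the $2$-skeleton. Stabilizers of cells in the products are intersections of conjugates of the groups $H_{I_m}$, and the remaining new edges are freely permuted. Put $\theta=\theta(q)$ on $\mathsf T_q\times\mathsf T_{qs}\times0$ and $\theta=\theta(qs)$ on $\mathsf T_q\times\mathsf T_{qs}\times1$. Extend the path in (5) through $\mathsf T_1$ to the leaf $1$.
\end{proof}

Arrange copies of these complexes in a sequence $(K_j)_{j\in\Z}$, divided into \emph{stages}. Stage $i$ consists of at least $100$ copies of $K_{i,i}$ followed by one copy of $K_{i,i+1}$, and stage $1$ contains all $j\le0$. The lengths of the stages will be chosen later. Join the top of $K_j$ to the bottom of $K_{j+1}$ by the product of that graph with an interval, and call the new edges \emph{rungs}. Any finite run of consecutive complexes, together with the products between them, is simply connected.

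\subsection{The surface $\hat S$}
We first number the ends of edges at each vertex. Consider an orbit $Q_{i+1}x_0$ of vertices in stage $i$, and let $H$ be the stabilizer of $x_0$. The subgroup $H'$ fixing all edges at $x_0$ is a coordinate subgroup of bounded index in $H$. So there is a set $J\subset E$ of bounded size such that $u\mapsto u|_J$ maps $H$ onto $\mathbb F_2^J$ with kernel $H'$. Every vertex of the orbit is then $x=(q,v)x_0$ with $v|_J=0$, and $(q,v)$ is unique modulo $H'$. Use this element to transport a fixed numbering from $x_0$ to $x$.

By \eqref{eq:action}, $a$ preserves all numberings, and $b$ preserves the numbering at $x$ unless $\bar q\in J$. Call $x$ \emph{exceptional} if $\bar q\in J$. If $w\ne1$ and the vertices $x$ and $wx$ have the same $\bar q$, then either $w$ is trivial in $Q_i$ or $|\theta(w)|\ge2^i$. Using \eqref{eq:girth} and sorting the exceptional vertices of each orbit by $\bar q$, we obtain:
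\begin{equation}\label{eq:exceptional}
\parbox{0.84\textwidth}{the exceptional vertices form a bounded number of sets such that, if $w\ne1$ and $x,wx$ lie in the same set and in stage $i$, then $|w|\ge i$.}
\end{equation}
Top vertices are not exceptional. At a top vertex, let the first three edges be the incoming $a$-edge, the outgoing $a$-edge and the rung.

For each valence $k$, fix a Riemannian surface $P(k)$ of genus $3$ with $k$ numbered boundary circles, all having the same parametrized product collar. For each permutation of the circles, fix a diffeomorphism of $P(k)$ that permutes the parametrized collars accordingly, taking the identity for the trivial permutation. For $k\ge4$ we require $P(k)$ to contain a \emph{tube}: an annulus $[-\frac12,\frac12]\times S^1$ with two holes, whose ends are the first two circles. One hole is the third circle, and the rest of $P(k)$ is attached along the other. The holes are separated by two Euclidean bands $[-\frac12,\frac12]\times[0,1]$, which run from end to end and match up when the ends are glued. The side $[-\frac12,\frac12]\times\{1\}$ of each band faces the third circle.

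Replace each vertex by a copy of the appropriate $P(k)$, called a \emph{tile}, and glue along the edges. Call the resulting surface $\hat S$, and call the union $\hat B_j$ of the tiles of $K_j$ a \emph{block}. Then $a$ acts on $\hat S$ by an isometry. Using the chosen diffeomorphisms, $b$ acts by a bilipschitz diffeomorphism that is isometric off the exceptional tiles. Both preserve every block.

Over the top of $K_j$ the bands join to form \emph{strips} $\R\times[0,1]$, two for each coset $q\gen a$. Together these strips separate $\hat S$. Choose coordinates $(x,y)$ on them so that $x=\theta(v)$ in the middle of the tile of $v$. Then $a$ and $b$ permute the strips, acting by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(x,y)$ respectively. Choose a continuous function $\theta\colon\hat S\to\R$ with $\theta\circ a=\theta+1$ that equals $x$ on the strips and is within $2$ of $\theta(v)$ on the tile of $v$.

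\subsection{The quotient $Z$}\label{ssec:Z}
Put $t=a^{30}$. We will choose positive integers $N_j$, constant for $j\le0$, such that for $j$ in stage $i$
\begin{equation}\label{eq:N}
30\cdot2^i\mid N_j,\qquad N_{j+1}-N_j\in\{0,\,30\cdot2^i\},\qquad N_j\ge30\cdot4^i.
\end{equation}
Fix a smooth monotone function $\beta\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Define $\tau$ to be $a^{N_j}$ between the strips of $\hat B_{j-1}$ and those of $\hat B_j$. On each strip of $\hat B_j$, define
\[ \tau(x,y)=(x+N(y),y),\qquad N(y)=N_j+(N_{j+1}-N_j)\beta(y). \]
Since $a^{2^i}$ is central in $Q_{i+1}$, this is a diffeomorphism of $\hat S$ commuting with $G$. So $G$ acts on $Z=\hat S/\gen\tau$. The blocks have compact connected images in $Z$, and we let $e_+$ be the end $j\to+\infty$.

Off the strips, the metric descends to $Z$. On the strips of $\hat B_j$ we use instead the pullback of the Euclidean metric under
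\begin{equation}\label{eq:chart}
(x,y)\mapsto(xN_j/N(y),\,y),
\end{equation}
which conjugates $\tau$ to a translation. In this metric $b$ is still isometric on the strips. By \eqref{eq:N}, $t$ has dilatation $1+O(2^{-i})$ on the strips of stage $i$.

The tubes over one coset $q\gen a$ become, in $Z$, a torus with one row of $N_j$ holes and one row of $N_{j+1}\le2N_j$ holes. Cut it along $N_j$ meridians. The $m$th of these follows the tile boundary $x=m+\frac12$ across the first row and the tile boundary $x=\lfloor mN_{j+1}/N_j\rfloor+\frac12$ across the second, and crosses the strips along straight segments. The parts are spheres with four or five holes, uniformly bilipschitz to fixed models. The rest of $Z$ is made from finitely many fixed models. Choosing a pants decomposition of each model, we conclude:
\begin{equation}\label{eq:pants}
\text{$Z$ is bilipschitz to a hyperbolic surface glued from pants with cuffs of length $1$.}
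\end{equation}

\subsection{A shift on the quotient $L$}
Let $p\colon\hat S\to L=\hat S/\gen t$ be the projection, and let $\xi\colon\pi_1L\to\Z$ be the associated homomorphism. With the original metric, $L$ is a union of tiles, grouped into compact connected blocks $B_j$. The class $\xi$ vanishes on each tile and is surjective on each block. The map $\tau$ descends to a diffeomorphism $\bar\tau$ of $L$ that preserves $\xi$ and is supported in the interiors of the blocks. On $B_j$ it depends only on the type of $K_j$ and on $N_{j+1}-N_j$.

The paths of Lemma~\ref{lem:complex}(5) and the rungs between them form a line $\lambda$ on which $\theta=0$. The union of its tiles embeds in $L$. Let $s$ be a handle shift supported in the interior of this union, moving one handle from each tile to the next in the direction of increasing $j$. We build $s$ from finitely many local models, so it is uniformly bilipschitz. It preserves $\xi$.

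A \emph{patch} is the interior of a connected union of tiles of $L$ that all lie within two steps of one tile. Since $\theta$ is $2$-Lipschitz on vertices and $\theta(t)=30$, patches lift homeomorphically to $\hat S$. There are finitely many isometry types of patches. So there is a universal $K_0>1$ such that the mapping class group of every patch is generated by compactly supported $K_0$-bilipschitz diffeomorphisms. Call a diffeomorphism of $L$ \emph{elementary} if it is $K_0$-bilipschitz and supported in a patch.

\begin{lemma}\label{lem:elementary}
Let $f$ be a diffeomorphism supported in the interior of $B_j\cup\dots\cup B_{j'}$ whose mapping class there is a product of twists about curves in $\ker\xi$. Then $f$ is a product of elementary maps whose patches lie in $W=B_j\cup\dots\cup B_{j'+1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} to $W$, with $\mathcal V$ the family of balls of radius $2$ in its dual graph. The run of complexes $K_j,\dots,K_{j'+1}$ is simply connected, and the boundary of each of its faces projects into such a ball. So $N=\ker\xi$, and the mapping class of $f$ is a product of elementary maps. What remains is isotopic to the identity. By fragmentation \cite[Chapter 2]{Ban}, it is a product of diffeomorphisms that are $C^1$-close to the identity and supported in small discs, and these are elementary.
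\end{proof}

\begin{proposition}\label{prop:shift}
There is a diffeomorphism $k=k_3k_2k_1$ of $L$ such that $\sigma=ks\bar\tau^{-1}$ generates the deck group of a covering of a closed surface of genus $2$. Each of $k_1,k_2,k_3$ is a product of finite words in elementary maps, with different words lying in disjoint runs of at most $13$ blocks. The length of a word meeting stage $i$ is bounded in terms of $i$ alone, independently of the $N_j$ and of the lengths of the stages.
\end{proposition}

\begin{proof}
Choose a curve $c_j\subset B_j$ that cobounds a planar subsurface with the circles $B_{j-1}\cap B_j$. Write $[c,c']$ for the compact subsurface between two disjoint curves that separate the ends of $L$. The class $\xi$ is surjective on each $[c_j,c_{j+1}]$, so we may choose a $\xi$-decomposition of it. Together these cut $L$ into two-holed tori along curves $\gamma_m$, $m\in\Z$. Write $\gamma_m^+=\gamma_{m+1}$.

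The map $\phi=s\bar\tau^{-1}$ preserves $\xi$, has flux $1$, and sends $B_j$ into $B_{j-1}\cup B_j\cup B_{j+1}$. Let $j\in10\Z$. Each of the curves $\phi(c_j)$ and $c_j^+$ cuts $W=[c_{j-3},c_{j+3}]$ into two parts on which $\xi$ is surjective, and the genera of the parts are the same for both curves. So they occupy the same position in two $\xi$-decompositions of $W$. By Lemma~\ref{lem:transitive}, a diffeomorphism with class in $\cK(W)$ takes $\phi(c_j)$ to $c_j^+$. Let $k_1$ be the product of these diffeomorphisms.

Now $k_1\phi$ takes the chosen decomposition of $[c_j,c_{j+10}]$ to a $\xi$-decomposition of $W'=[c_j^+,c_{j+10}^+]$. A diffeomorphism with class in $\cK(W')$ takes the latter to the chosen one. Let $k_2$ be the product of these corrections for $j\equiv0$ modulo $20$, and $k_3$ the product for $j\equiv10$. Then $\sigma(\gamma_m)=\gamma_{m+1}$ for all $m$, which proves the first assertion.

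Lemma~\ref{lem:elementary} writes each correction as a word of the required kind. The data near $B_j$ are the types of the complexes within $15$ steps and the corresponding differences $N_{j'+1}-N_{j'}$. We make the same choices whenever the relevant data agree. Only finitely many configurations can meet stage $i$, which gives the bound on the lengths.
\end{proof}

\subsection{A shift on $Z$}
Consider the factors of $ks$, namely $s$ and the elementary maps of Proposition~\ref{prop:shift}. Any two that meet a common block are ordered by when they are applied, with $s$ first. For each factor $h_\nu$ we choose an open set $D_\nu\subset\hat S$. For $s$ it is the interior of the union of the tiles of $\lambda$. For an elementary factor it is a lift of its patch, chosen inductively as follows. Let $i$ be the least stage that the patch meets. We require:
\begin{enumerate}
\item[(a)] $\inf_{D_\nu}\theta\ge i+\sup_{D_\mu}\theta$ for every earlier factor $h_\mu$ meeting a common block;
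\item[(b)] if $i$ exceeds a universal constant, then $wD_\nu\cap D_\nu=\emptyset$ for every $w\in\gen{t,b}\setminus\{1\}$ whose length in $a,b$ is at most $\sqrt i$.
\end{enumerate}

Condition (a) holds for all sufficiently high lifts. For (b), fix one lift and two of its vertices $x,x'$, possibly equal. Suppose that
\[ wt^mx=t^mx',\qquad w't^{m'}x=t^{m'}x' \]
with $w,w'$ as in (b). Since the lift embeds in $L$, the element $w$ is not a power of $a$. Vertex stabilizers are trivial in $Q_i$, so $w'^{-1}t^{m'-m}wt^{m-m'}$ is trivial in $Q_i$. If $\sqrt i<|m-m'|\le i/100$, this element is nontrivial in $G$ and has length less than $i$, contrary to \eqref{eq:girth}. So among $\lfloor i/100\rfloor$ consecutive lifts, each of the boundedly many pairs $x,x'$ rules out at most $2\sqrt i+1$. For large $i$ some lift remains.

Always take the lowest admissible lift. By the last assertion of Proposition~\ref{prop:shift}, there are constants $\Theta_i\ge2$, depending only on $i$, such that $-2\le\theta\le\Theta_i$ on every $D_\nu$ meeting stage $i$. We now choose the $N_j$ so that, in addition to \eqref{eq:N},
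\begin{equation}\label{eq:Nlarge}
N_j\ge30\cdot4^i\,\Theta_i\qquad\text{for $j$ in stage $i$.}
\end{equation}
This is achieved by taking $N_0$ large and each stage long enough. We remain free to lengthen the stages by inserting blocks with $N_{j+1}=N_j$.

The sets $\tau^mD_\nu$ are pairwise disjoint and form a locally finite family. Let $h$ be the diffeomorphism of $\hat S$ that commutes with $\tau$, is the lift of $h_\nu$ on each $D_\nu$, and is the identity off these sets. Then $\hat F=th$ descends to a diffeomorphism $F$ of $Z$. By \eqref{eq:Nlarge}, the map \eqref{eq:chart} is uniformly bilipschitz where $|x|\le\Theta_i$. So $F$ is quasiconformal.

\begin{lemma}\label{lem:Fshift}
The map $F$ generates the deck group of a covering of a closed surface of genus $2$ by $Z$.
\end{lemma}

\begin{proof}
The set $C=\{-40\le\theta<-10\}$ meets each $t$-orbit exactly once, and hence so does each $\tau^mC$. Along $t$-orbits, the sets $\tau^mD_\nu$ lie between $\tau^mC$ and $\tau^{m+1}C$.

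Follow the forward $\hat F$-orbit of a point $x\in C$. Its projection to $L$ stays constant until the orbit enters some $D_\nu$, and is then changed by $h_\nu$. By (a), the next set it enters belongs to the first later factor $h_\mu$ for which $p(D_\mu)$ contains the new projection. So after finitely many steps the orbit reaches $\tau C$, at the point over $ks(p(x))$. The same reasoning applies, forwards and backwards, from any starting point. Therefore every $\hat F$-orbit meets each $\tau^mC$ exactly once.

Let $\pi(x)\in L$ be the projection of the point where the orbit of $x$ meets $C$. The fibers of $\pi$ are the $\hat F$-orbits, all of which are free, and $\pi=p$ near the closure of $C$. So $\pi$ is a regular covering with deck group $\gen{\hat F}$. The previous paragraph shows that $\pi\tau^{-1}=\sigma'\pi$, where $\sigma'=\bar\tau^{-1}ks$ is conjugate to $\sigma$. Hence $\hat S\to L/\gen{\sigma'}$ is a regular covering of a closed surface of genus $2$, with deck group $\gen{\hat F}\times\gen\tau$. Dividing by $\tau$ proves the lemma.
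\end{proof}

\subsection{The hyperbolic structure}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The free group $\gen{t,b}$ acts on $Z$, and by \eqref{eq:exceptional} the interiors of the exceptional tiles form a finite union of sparse sets. By Lemma~\ref{lem:spread} and Section~\ref{ssec:Z}, after a quasiconformal change of structure the dilatations of $t$ and $b$ tend to $1$ at $e_+$.

Let $D\subset Z$ be the image of $\bigcup_\nu D_\nu$. We claim that $D$ is sparse for $\gen{t,b}$. An element $w\ne1$ preserves the blocks of $\hat S$ and changes $\theta$ by at most $|w|+4$. By (a) and \eqref{eq:Nlarge}, in high stages it cannot carry a point of one of the sets $\tau^mD_\nu$ into a different one. Nor can it carry such a point into the same set. For an elementary factor this is (b), and for $s$ it follows from Lemma~\ref{lem:complex}(5) and \eqref{eq:girth}.

The set $D$ is also sparse for the action of the free group in which the generators act as $F$ and $b$. Suppose that a nontrivial reduced word in $F,b$ takes $x\in D$ into $D$. Apply its letters one at a time, and stop at the first return to $D$. Since $h$ preserves $D$ and is the identity off $D$, the corresponding word in $t,b$ takes $x$ or $h(x)$ into $D$. For a given word this is impossible when $x$ is near $e_+$. As $F=t$ off $D$, a second application of Lemma~\ref{lem:spread} gives a structure on $Z$ in which the dilatations of $F$ and $b$ tend to $1$ at $e_+$.

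The covering of Lemma~\ref{lem:Fshift} is dual to a nonseparating simple closed curve. So a neighborhood $U$ of $e_+$ is a chain of two-holed tori shifted by $F^{\pm1}$. Group the tori $g$ at a time. Using the markings of $\cR$, identify a neighborhood of each end of $S$ with $U$, so that rigid maps correspond to powers of $F^g$. Extend the complex structure over the compact remainder of $S$, and call the result $X$. By \eqref{eq:pants}, $X$ is quasiconformally equivalent to a hyperbolic surface glued from pants with cuffs of length $1$. This proves (1).

A homeomorphism that is quasiconformal outside a compact set can be made quasiconformal by a compactly supported isotopy. Hence $\cH<\Mod_0(X)$. The map $b$ preserves the blocks, so it has flux zero. Its germ at one end $e$ of $S$ thus extends to a class $f\in\Mod_0(X)$ that is the identity near the other ends. If $f^m\in\cH$, then $f^m$ has trivial germ at $e$, since its flux is zero. But for $m\ne0$, by \eqref{eq:girth}, $b^m$ moves the genus $3$ part of every tile of high stage off itself, and so acts nontrivially on homology near $e$. The powers of $f$ therefore lie in distinct cosets of $\cH$, which proves (2).

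For (3), we may assume that $\omega$ is positive and nondecreasing. In the metric of Section~\ref{ssec:Z}, the blocks of $Z$ in stages up to $i$ have area and diameter at most some $A_i$. Inserting blocks with $N_{j+1}=N_j$ does not affect $A_i$. Insert so many that $A_i\le\omega(\sqrt j)^{1/2}$ whenever $j$ is in stage $i\ge2$. Blocks have a definite width, and $F^g$ moves each point across a number of blocks bounded in terms of $g$. The hyperbolic metric on each end of $X$ is quasi-isometric to this model by the identity, and bilipschitz to it by a map a bounded distance away. So there is a constant $C'$ such that, for large $r$ and for $x$ near $e$ with $d(o,x)=r$,
\[ \Area B(o,r)\le C'r\,\omega\bigl(\sqrt{C'r}\bigr)^{1/2},\qquad d(x,F_e(x))\le C'\omega\bigl(\sqrt{C'r}\bigr)^{1/2}. \]
Since $C'\omega(\sqrt{C'r})^{1/2}\le\omega(r)$ for large $r$, this proves (3).
\end{proof}

\begin{thebibliography}{ADL26}

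\bibitem[ABKL]{ABKL} J. Aramayona, K.-U. Bux, H. Kim and C. J. Leininger, \emph{Surface Houghton groups}, arXiv:2304.04698.

\bibitem[ADL24]{ADL24} J. Aramayona, G. Domat and C. J. Leininger, \emph{Isomorphisms and commensurability of surface Houghton groups}, arXiv:2312.15330.

\bibitem[ADL26]{ADL26} J. Aramayona, G. Domat and C. J. Leininger, \emph{Asymptotically conformal and asymptotically rigid mapping class groups}, arXiv:2609.08849.

\bibitem[APV]{APV} J. Aramayona, P. Patel and N. G. Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. (2020), 8973--8996.

\bibitem[AG\v S]{AGS} G. Arzhantseva, E. Guentner and J. \v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. 22 (2012), 22--36.

\bibitem[Ban]{Ban} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem[B\v S]{BS} A. Basmajian and D. \v Sari\'c, \emph{Geodesically complete hyperbolic structures}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 219--242.

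\bibitem[DE]{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[EM\v S]{EMS} C. J. Earle, V. Markovic and D. \v Sari\'c, \emph{Barycentric extension and the Bers embedding for asymptotic Teichm\"uller space}, Contemp. Math. 311 (2002), 87--105.

\bibitem[FaM]{FaM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FuM]{FuM} E. Fujikawa and K. Matsuzaki, \emph{Stable quasiconformal mapping class groups and asymptotic Teichm\"uller spaces}, Amer. J. Math. 133 (2011), 637--675.

\bibitem[HM]{HM} A. Hatcher and D. Margalit, \emph{Generating the Torelli group}, Enseign. Math. 58 (2012), 165--188.

\bibitem[Ker]{Ker} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem[Put]{Put} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008), 287--301.

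\bibitem[Wol]{Wol} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. 109 (1979), 323--351.

\end{thebibliography}

\end{document}
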